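\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt,parsep=0pt}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
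\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title{On the $K$-extensions between Serre weights for $\GL_3$:\\
a short proof via root subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\OL$ be the ring of Witt vectors of a finite field $\Fq$ of characteristic $p\geq5$. Yitong Wang proved that, outside an explicit list of pairs of Serre weights, every extension of one Serre weight by another for $\GL_3(\OL)$ with a central character factors through $\GL_3(\Fq)$. We give a short proof of this theorem, which also shortens the list. It rests on one identity in the group algebra of a root subgroup and on estimates of weights.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p\geq5$ and an unramified extension $L/\Qp$ of degree $f$, and write $\OL$ for its ring of integers and $\Fq$ for its residue field. Put $K\eqdef\GL_3(\OL)$ and $\Gamma\eqdef\GL_3(\Fq)$. Let $K_1$ be the kernel of $K\to\Gamma$ and $Z_1$ be the group of scalar matrices in $K_1$. The group $K_1$ acts trivially on the irreducible smooth mod $p$ representations of $K$, the Serre weights, but it can act non-trivially on an extension of two of them.

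For $\GL_2$, this rarely happens once $Z_1$ is required to act trivially (see for instance \cite[Prop.~2.21]{Hu10} and \cite[Lemma~2.10]{HW22}), so that one is mostly reduced to the extensions for the finite group, which are determined in \cite[Cor.~5.6(i)]{BP12}. The corresponding result for $\GL_3$ is due to Wang \cite[Thm.~6.4]{Wan26}, and applies to all pairs of Serre weights except certain \emph{bad pairs}. Wang's proof first decomposes the tensor product of a Serre weight with the adjoint representation, alcove by alcove, using the results of \cite{BDM15} on tilting modules. It then constructs a special lift of a highest weight vector to the extension, determines the action of the Iwahori subgroup on it, and reaches a contradiction through an explicit element of an induced representation.

In this paper, we give a proof that needs none of these steps. It yields the following statement.

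\begin{theorem}\label{Thm intro}
Let $\sigma$ and $\tau$ be Serre weights for $\Gamma$ which do not come from an exceptional pair (Definition \ref{Def exceptional}). Then inflation is an isomorphism
\begin{equation*}
\Ext^1_{\Gamma}(\tau,\sigma)\xrightarrow{\ \sim\ }\Ext^1_{K/Z_1}(\tau,\sigma).
\end{equation*}
\end{theorem}

The exceptional pairs form a proper subset of the bad pairs, so Theorem \ref{Thm intro} contains Wang's theorem (see Corollary \ref{Cor Wang}). For example, when $f\geq2$ an exception can only occur if $\sigma$ and $\tau$ have a Steinberg module as a common tensor factor.

\vspace{1em}

Let us describe the argument. Let $V$ be an extension of $\tau$ by $\sigma$. The action of $K_1$ on $V$ is recorded by equivariant maps $\phi_0,\ldots,\phi_{f-1}$ from the Frobenius twists of $\mathfrak{sl}_3$ to $M\eqdef\Hom(\tau,\sigma)$, and by symmetry it is enough to study $\phi_0$. For a root $\beta$ with root vector $E_\beta$, the group algebra of the root subgroup $U_\beta(\OL)$ contains an element $Y$ such that
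\begin{equation*}
-\phi_0(E_\beta)=Y^ps=Y^{p-1}(Ys)\in Y^{p-1}M,
\end{equation*}
where $s\in\Hom(\tau,V)$ is an \emph{arbitrary} linear section. The operator $Y^{p-1}$ raises weights by at least $(p-1)p^{f-1}\beta$, while $\phi_0(E_\beta)$ turns out to have weight $\beta$. Hence $\phi_0(E_\beta)$ vanishes in every $U_\beta$-quotient of $M$ whose weights are small. If $\phi_0\neq0$ and the pair is not exceptional, we exhibit such a quotient in which it does not vanish: we take a partial trace if $f\geq2$, and a single matrix block if $f=1$. From representation theory we only use the textbook facts (R1)--(R3) below.

Several ideas are borrowed. The description of the $K_1$-action is the usual inflation--restriction argument, as in \cite[\S5]{BP12} and \cite[\S6]{Wan26}. The operator $Y$, its effect on algebraic weight spaces and its $p$-th power already appear in \cite[\S\S4--5]{Wan26}; our main change is to let it act on $\Hom(\tau,V)$ rather than on $V$. This is modelled on the classical proof that a transvection in $\GL_n(\Fp)$ has no lift of order $p$ modulo $p^2$ (see for instance \cite[Lemma~5.2]{MS24}). Proposition \ref{Prop tensor} is closely related to \cite[Cor.~2.7]{Wan26}. We prove it directly, by weight estimates of the kind used to compare finite and algebraic groups in \cite{CPSvdK77} and \cite{BNP02}. No result of \cite{Wan26} is used in the proofs.

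\subsection*{Organization of the paper}

The operators attached to a root are introduced in \S\ref{sec operators}. In \S\ref{sec tensor}, we show that $\phi_0$ is algebraic and involves a single tensor factor. The identity displayed above is proved in \S\ref{sec K1}, and Theorem \ref{Thm intro} is deduced from it in \S\ref{sec main}.

\subsection*{Notation}

Inflation is injective on $\Ext^1$, and its image consists of the extensions on which $K_1$ acts trivially. This property can be tested after extending scalars. We therefore work over $\FF\eqdef\overline{\FF}_p$; the results then hold over every subfield containing $\Fq$. Without a subscript, $\Hom$ and $\End$ refer to $\FF$-linear maps.

We view $\Fq$ inside $\FF$ through a fixed embedding $\iota_0$, and put $\iota_j(t)\eqdef\iota_0(t)^{p^j}$ for $j\in\cJ\eqdef\{0,\ldots,f-1\}$. Indices in $\cJ$ are read modulo $f$. The Teichm\"uller lift of $t\in\Fq$ is denoted by $[t]$.

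Let $G\eqdef\GL_{3/\FF}$, with diagonal torus $T$, weight lattice $X(T)=\ZZ^3$, roots $\Phi$, positive roots $\Phi^+=\{\alpha_{12},\alpha_{23},\alpha_{13}\}$, longest Weyl element $w_0$ and lower triangular unipotent subgroup $U^-$. Let $\fg\eqdef\mathfrak{sl}_3(\FF)$ with the adjoint action. For $\alpha\in\Phi$, let $E_\alpha\in\fg$ be the corresponding matrix unit, $u_\alpha(t)\eqdef1+tE_\alpha$, and let $U_\alpha$ be the image of $u_\alpha$. Modules over algebraic groups are algebraic and finite-dimensional. We write $W_\mu$ for a weight space of $W$, and $W^{[j]}$ for the $j$-th Frobenius twist. The group $K$ acts on every $G$-module through $K\to\Gamma\subseteq G$.

For $\mu=(\mu_1,\mu_2,\mu_3)\in X(T)$ we put
\begin{equation*}
\mu|_{\SL_3}\eqdef(\mu_1-\mu_2,\mu_2-\mu_3),\qquad h(\mu)\eqdef\mu_1-\mu_3=\ang{\mu,\alpha_{13}^\vee}.
\end{equation*}
Let $X_r(T)$ be the set of $\mu$ such that both entries of $\mu|_{\SL_3}$ lie in $[0,p^r-1]$. For $\mu$ dominant, $L(\mu)$ is the simple $G$-module of highest weight $\mu$. We use the following standard facts.

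\begin{enumerate}[label=(R\arabic*)]
\item (\cite[II.2]{Jan03}) All weights of $L(\mu)$ are $\leq\mu$. The space $L(\mu)_\mu$ is a line $\FF v_\mu$, and the $U^-$-translates of $v_\mu$ span $L(\mu)$. The dual of $L(\mu)$ is $L(-w_0\mu)$. The restriction of $L(\mu)$ to $\SL_3$ is simple of highest weight $\mu|_{\SL_3}$.
\item (\cite[II.3.10, II.3.15]{Jan03}) If $\mu\in X_r(T)$, then $\FF v_\mu$ is the space of vectors of $L(\mu)$ fixed by the $r$-th Frobenius kernel of the upper triangular unipotent subgroup. In the notation of \eqref{Eq Taylor} below, these are the vectors killed by $X_{\alpha,n}$ for all $\alpha\in\Phi^+$ and $0<n<p^r$.
\item (Steinberg; \cite[II.3.16]{Jan03}, \cite[Cor.~3.17]{Her09}) For $\lambda=(\lambda_0,\ldots,\lambda_{f-1})\in X_1(T)^f$ we have $\bigotimes_jL(\lambda_j)^{[j]}\cong L(\sum_jp^j\lambda_j)$. The restriction $F(\lambda)$ of this module to $\Gamma$ is a Serre weight, and all Serre weights arise in this way. The isomorphism class of $F(\lambda)$ determines each $\lambda_j|_{\SL_3}$.
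\end{enumerate}

For $\alpha\in X(T)$, the element of $X(T)^f$ with $j$-th entry $\alpha$ and all other entries zero is denoted by $\alpha^{(j)}$.

\section{Root operators on Serre weights}\label{sec operators}

Let $\alpha\in\Phi$ and let $W$ be a $TU_\alpha$-module. The action of $u_\alpha(t)$ on $W$ is a polynomial in $t$, which we write as
\begin{equation}\label{Eq Taylor}
u_\alpha(t)=\sum_{n\geq0}t^nX_{\alpha,n},\qquad X_{\alpha,n}(W_\mu)\subseteq W_{\mu+n\alpha}.
\end{equation}
For $n<p$, the operator $n!X_{\alpha,n}$ is the $n$-th power of the action of $E_\alpha$ (see \cite[II.1.12, II.1.19]{Jan03}). For $1\leq n\leq q-1$ we put
\begin{equation*}
Y_{\alpha,n}\eqdef\sum_{t\in\Fq^\times}t^{-n}\big(u_\alpha([t])-1\big)\in\FF[U_\alpha(\OL)].
\end{equation*}
The sum $\sum_{t\in\Fq^\times}t^m$ equals $-1$ if $q-1$ divides $m$, and $0$ otherwise. Hence, letting $U_\alpha(\OL)$ act on $W$ through $U_\alpha(\Fq)$, we have
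\begin{equation}\label{Eq Y}
Y_{\alpha,n}=-\sum_{k\geq0}X_{\alpha,n+k(q-1)}\quad\text{on }W.
\end{equation}

Now let $\beta$ be a simple root and $\gamma$ be the other simple root. For a $G$-module $W$ and $\mu\in X(T)$, we put $W_{\mu+\ZZ\beta}\eqdef\bigoplus_{n\in\ZZ}W_{\mu+n\beta}$. This subspace and the sum of the remaining weight spaces are both stable under $T$ and $U_{\pm\beta}$. For $\mu$ dominant, we abbreviate $S_\beta(\mu)\eqdef L(\mu)_{\mu+\ZZ\beta}$. The next lemma is well known (compare \cite[II.2.11]{Jan03}).

\begin{lemma}\label{Lem strings}
Let $\mu$ and $\nu=\mu+m\beta+m'\gamma$ be dominant weights, where $m,m'\in\ZZ_{\geq0}$.
\begin{enumerate}
\item Every weight $\kappa$ of $L(\nu)_{\mu+\ZZ\beta}$ satisfies $|\ang{\kappa,\beta^\vee}|\leq\ang{\mu,\beta^\vee}+2m$.
\item The space $S_\beta(\mu)$ is stable under $E_{-\beta}$ and $E_\gamma$, and $1\leq\dim S_\beta(\mu)\leq\ang{\mu,\beta^\vee}+1$.
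\end{enumerate}
\end{lemma}

\begin{proof}
(i). If $\kappa=\mu+n\beta\leq\nu$, then $n\leq m$, so $\ang{\kappa,\beta^\vee}\leq\ang{\mu,\beta^\vee}+2m$. The reflection in $\beta$ permutes the weights of $L(\nu)_{\mu+\ZZ\beta}$, which gives the lower bound.

(ii). The operator $E_{-\beta}$ preserves $S_\beta(\mu)$, and $E_\gamma$ kills it because $\mu+n\beta+\gamma\nleq\mu$. By (R1) and $U^-=U_{-\gamma}U_{-\alpha_{13}}U_{-\beta}$, the space $S_\beta(\mu)$ is spanned by the vectors $X_{-\beta,n}v_\mu$ with $n\geq0$. These vanish for $n>\ang{\mu,\beta^\vee}$ by (i) with $\nu=\mu$.
\end{proof}

\section{Tensor products with the adjoint representation}\label{sec tensor}

We grade every $G$-module by giving degree $h(\kappa)$ to the vectors of weight $\kappa$. Positive roots have positive degree, and a representative $\dot w_0\in\SL_3(\Fp)$ of $w_0$ changes the sign of degrees. The degrees of $L(\mu)$ thus lie in $[-h(\mu),h(\mu)]$, and those of $\fg^*$ lie in $[-2,2]$.

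\begin{lemma}\label{Lem invariants}
Let $\mu,\nu\in X_r(T)$ and $W\eqdef\Hom\big(\fg,\Hom(L(\mu),L(\nu))\big)$.
\begin{enumerate}
\item If $r=f$, then every vector of $W$ fixed by $\SL_3(\Fq)$ is fixed by $\SL_3$.
\item If $r=1$, then every vector of $W$ killed by the Lie algebra $\fg$ is fixed by $\SL_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from one estimate.

\vspace{0.5em}
\noindent\textbf{Claim.} \emph{If $0\neq w\in W$ is homogeneous of degree $d$ and is killed by $X_{\alpha,n}$ for all $\alpha\in\Phi^+$ and $0<n<p^r$, then $d\geq-2$.}
\vspace{0.5em}

Write $W=L(\kappa)\otimes W'$ with $W'=L(\kappa')\otimes\fg^*$, where $\kappa,\kappa'\in X_r(T)$ are $-w_0\mu$ and $\nu$, ordered so that $h(\kappa)\geq h(\kappa')$. Decompose $w$ according to the degree in the first factor, and let $w'$ be the nonzero component for which this degree is largest. The operator $X_{\alpha,n}$ acts on $W$ as $\sum_{i=0}^nX_{\alpha,i}\otimes X_{\alpha,n-i}$. Looking at the largest possible degree in the first factor, we get $(X_{\alpha,n}\otimes1)w'=0$ for all $\alpha$ and $n$ as in the Claim. By (R2) we have $w'\in v_\kappa\otimes W'$, so $d\geq h(\kappa)-h(\kappa')-2\geq-2$. This proves the Claim.

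(i). Let $w\neq0$ be fixed by $\SL_3(\Fq)$, and let $w_d$ be its nonzero homogeneous component of smallest degree $d$. For $\alpha\in\Phi^+$ and $0<n<q$ we have $Y_{\alpha,n}w=0$. By \eqref{Eq Y}, the part of degree $d+nh(\alpha)$ of this equation reads $X_{\alpha,n}w_d=0$. Hence $d\geq-2$. Since $w$ is fixed by $\diag(t,1,t^{-1})$ for all $t\in\Fq^\times$, the integer $d$ is a multiple of $q-1\geq4$, so $d\geq0$. As $\dot w_0w=w$, it follows that $w$ is homogeneous of degree $0$. For any $\alpha\in\Phi$, the terms of $\sum_{n\geq1}X_{\alpha,n}w=(u_\alpha(1)-1)w=0$ now have distinct degrees, so they all vanish. Thus $w$ is fixed by the groups $U_\alpha$, which generate $\SL_3$.

(ii). The space $W^{\fg}$ of vectors killed by $\fg$ is a $G$-submodule. Its degrees are $\geq-2$ by the Claim, and they are multiples of $p$ because $\diag(1,0,-1)\in\fg$ acts by $d$ in degree $d$. They are therefore $\geq0$, and hence equal to $0$ since $\dot w_0$ preserves $W^\fg$. For $\alpha\in\Phi$ and $n\geq1$, the operator $X_{\alpha,n}$ preserves $W^\fg$ and changes the degree, so it is zero on $W^\fg$.
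\end{proof}

\begin{proposition}\label{Prop tensor}
Let $\tau=F(\lambda)$ and $\sigma$ be Serre weights, and let $\phi:\fg\to\Hom(\tau,\sigma)$ be a nonzero $\Gamma$-equivariant linear map. Then there exist $\alpha\in\Phi\cup\{0\}$ with $\lambda_0+\alpha\in X_1(T)$, an identification $\sigma=F(\lambda+\alpha^{(0)})$ and a $G$-equivariant map $\psi:\fg\to\Hom(L(\lambda_0),L(\lambda_0+\alpha))$ such that
\begin{enumerate}
\item $\phi(A)=\psi(A)\otimes\id\otimes\cdots\otimes\id$ for all $A\in\fg$;
\item $\psi(A)v_{\lambda_0}\neq0$ for some $A\in\fg$ of weight $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sigma=F(\lambda')$, and put $\kappa\eqdef\sum_{j\geq1}p^{j-1}\lambda_j$ and $\kappa'\eqdef\sum_{j\geq1}p^{j-1}\lambda'_j$ (both are zero if $f=1$). By (R3) we may view $\phi$ as an element of $W_0\otimes W_1^{[1]}$, where
\begin{equation*}
W_0\eqdef\Hom\big(\fg,\Hom(L(\lambda_0),L(\lambda'_0))\big),\qquad W_1\eqdef\Hom(L(\kappa),L(\kappa')).
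\end{equation*}
By Lemma \ref{Lem invariants}(i), $\phi$ is fixed by $\SL_3$, hence killed by $\fg$. The Lie algebra acts trivially on a Frobenius twist, so Lemma \ref{Lem invariants}(ii) gives $\phi\in W_0^{\SL_3}\otimes W_1^{[1]}$. Using once more that $\phi$ is fixed by $\SL_3$, we get $\phi\in W_0^{\SL_3}\otimes W_1^{\SL_3}$.

By Schur's lemma $\kappa|_{\SL_3}=\kappa'|_{\SL_3}$, that is, $\lambda_j|_{\SL_3}=\lambda'_j|_{\SL_3}$ for $j\geq1$. After moving powers of the determinant into the factor $L(\lambda'_0)$, we may assume $\lambda'_j=\lambda_j$ for $j\geq1$. Then $W_1^{\SL_3}=\FF\,\id$, so $\phi=\psi\otimes\id$ with $0\neq\psi\in W_0^{\SL_3}$. The center of $G$ acts on $W_0$ by a character, so $G$ acts on $\psi$ by $\det^k$ for some $k\in\ZZ$. Since $\Gamma$ fixes $\phi$, the integer $k$ is divisible by $q-1$. Subtracting $(k,k,k)$ from $\lambda'_0$ therefore does not change $\sigma$, and it makes $\psi$ equivariant for $G$.

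Finally, the map $\fg\otimes L(\lambda_0)\to L(\lambda'_0)$ defined by $\psi$ is surjective, and by (R1) its source is spanned by the $U^-$-translates of $\fg\otimes v_{\lambda_0}$. The projection of $L(\lambda'_0)$ onto its highest weight space is $U^-$-invariant, so it is nonzero on $\psi(A)v_{\lambda_0}$ for some weight vector $A\in\fg$. The weight $\alpha$ of $A$ then equals $\lambda'_0-\lambda_0$.
\end{proof}

\section{The \texorpdfstring{$K_1$}{K1}-action on extensions of Serre weights}\label{sec K1}

In this section we fix two Serre weights $\sigma,\tau$ and an exact sequence of $K/Z_1$-representations
\begin{equation*}
0\to\sigma\to V\to\tau\to0.
\end{equation*}
We put $M\eqdef\Hom(\tau,\sigma)$. For $k\in K_1$, the endomorphism $k-1$ of $V$ kills $\sigma$ and takes values in $\sigma$, so it defines an element $c(k)\in M$.

\begin{lemma}\label{Lem phi}
There are unique $\Gamma$-equivariant linear maps $\phi_j:\fg^{[j]}\to M$, for $j\in\cJ$, such that
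\begin{equation}\label{Eq phi}
c(1+pA)=\sum_{j\in\cJ}\phi_j\big(\iota_j(A\bmod p)\big)
\end{equation}
for all $A\in\Mat_3(\OL)$ of trace zero. They all vanish if and only if $K_1$ acts trivially on $V$.
\end{lemma}

\begin{proof}
The map $c:K_1\to M$ is a group homomorphism, equivariant for conjugation by $K$, whose kernel consists of the elements acting trivially on $V$. It kills $Z_1$. It also kills $K_2\eqdef1+p^2\Mat_3(\OL)$, since every element of $K_2$ has the form $\exp(p^2A)=\exp(pA)^p$. So $c$ factors through
\begin{equation*}
K_1/K_2Z_1\cong\Mat_3(\Fq)/\Fq\cong\mathfrak{sl}_3(\Fq),
\end{equation*}
where we use $p\neq3$. To conclude, we note that the embeddings $\iota_j$ induce a $\Gamma$-equivariant isomorphism $\mathfrak{sl}_3(\Fq)\otimes_{\Fp}\FF\cong\bigoplus_{j\in\cJ}\fg^{[j]}$.
\end{proof}

The following proposition is the key point of the paper.

\begin{proposition}\label{Prop key}
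Let $\beta\in\Phi$, let $N$ be a $TU_\beta$-module and let $\pi:M\to N$ be a $U_\beta(\Fq)$-equivariant linear map. Suppose that $\pi(\phi_0(E_\beta))$ is a nonzero vector of weight $\beta$. Then $N$ has a weight $\kappa$ with
\begin{equation*}
\ang{\kappa,\beta^\vee}\leq2-2(p-1)p^{f-1}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $Y\eqdef Y_{\beta,p^{f-1}}$. The ring $\FF[U_\beta(\OL)]$ is commutative of characteristic $p$, and $t^q=t$ for $t\in\Fq$, so
\begin{equation*}
Y^p=\sum_{t\in\Fq^\times}t^{-1}\big(u_\beta(p[t])-1\big).
\end{equation*}
Let $K$ act on $\Hom(\tau,V)$ by $g\cdot x=g\circ x\circ g^{-1}$, so that $M$ is a subrepresentation. Choose any linear section $s\in\Hom(\tau,V)$ of $V\to\tau$. We have $(g-1)\cdot s\in M$ for all $g\in K$, hence $Y\cdot s\in M$. We also have $(k-1)\cdot s=c(k)$ for $k\in K_1$. By \eqref{Eq phi} we obtain
\begin{equation*}
Y^{p-1}\cdot(Y\cdot s)=\sum_{t\in\Fq^\times}t^{-1}c\big(u_\beta(p[t])\big)=\sum_{j\in\cJ}\Big(\sum_{t\in\Fq^\times}t^{p^j-1}\Big)\phi_j(E_\beta)=-\phi_0(E_\beta).
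\end{equation*}
Applying $\pi$, we see that $Y^{p-1}N$ contains a nonzero vector of weight $\beta$. By \eqref{Eq Y}, the operator $Y^{p-1}$ maps $N_\kappa$ into the sum of the spaces $N_{\kappa+n\beta}$ with $n\geq(p-1)p^{f-1}$. Hence $(1-n)\beta$ is a weight of $N$ for one such $n$.
\end{proof}

\section{The main result}\label{sec main}

For $\lambda\in X_1(T)^f$ and $j\in\cJ$, we write $(a_j,b_j)\eqdef\lambda_j|_{\SL_3}$.

\begin{definition}\label{Def exceptional}
A pair $(\lambda,\lambda')$ of elements of $X_1(T)^f$ is an \textbf{exceptional pair} if $\lambda'=\lambda+\alpha^{(j_0)}$ for some $\alpha\in\Phi^+\cup\{0\}$ and $j_0\in\cJ$ satisfying one of the following conditions:
\begin{enumerate}
\item $f\geq2$ and $a_{j_0-1}=b_{j_0-1}=p-1$;
\item $f=1$, $\alpha=\alpha_{13}$ and $a_0,b_0\in\{p-3,p-2\}$;
\item $f=1$, $\alpha=\alpha_{12}$, $a_0=p-3$ and $b_0\geq p-2$;
\item $f=1$, $\alpha=\alpha_{23}$, $b_0=p-3$ and $a_0\geq p-2$;
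\item $f=1$, $\alpha=0$ and $\max\{a_0,b_0\}\geq p-2$.
\end{enumerate}
We say that two Serre weights \textbf{come from} a pair $(\lambda,\lambda')$ if they are isomorphic to $F(\lambda)$ and $F(\lambda')$ in some order.
\end{definition}

As explained in the Notation, Theorem \ref{Thm intro} is equivalent to the following statement.

\begin{theorem}\label{Thm main}
Let $\sigma,\tau$ be Serre weights and let $V$ be a $K/Z_1$-extension of $\tau$ by $\sigma$ on which $K_1$ acts non-trivially. Then $\sigma$ and $\tau$ come from an exceptional pair.
\end{theorem}

\begin{proof}
Write $\tau=F(\lambda)$ and $\sigma=F(\lambda')$. Taking the dual and twisting by $g\mapsto{}^tg^{-1}$ preserves the weights of a $G$-module, so it preserves the isomorphism class of each simple $G$-module and of each Serre weight. This operation turns $V$ into a $K/Z_1$-extension of $\sigma$ by $\tau$ on which $K_1$ acts non-trivially. We may therefore assume that $\sum_jh(\lambda'_j)\geq\sum_jh(\lambda_j)$.

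By Lemma \ref{Lem phi} we have $\phi_{j_0}\neq0$ for some $j_0$. Replacing $\iota_0$ with $\iota_{j_0}$ shifts all indices by $j_0$, so we may assume $j_0=0$. We apply Proposition \ref{Prop tensor} to $\phi_0$ and obtain $\alpha$ and $\psi$; in particular we may take $\lambda'=\lambda+\alpha^{(0)}$. The previous paragraph gives $h(\alpha)\geq0$, so $\alpha\in\Phi^+\cup\{0\}$. Put $\mu\eqdef\lambda_0$ and $\nu\eqdef\lambda_0+\alpha$. We show that $(\lambda,\lambda')$ is exceptional.

\vspace{1em}
\noindent\textbf{Case 1.} $f\geq2$.

Suppose that $\ang{\lambda_{f-1},\beta^\vee}\leq p-2$ for some simple root $\beta$. Let $e\in\End(L(\lambda_{f-1}))$ be the projection onto $S\eqdef S_\beta(\lambda_{f-1})$ along the other weight spaces. It commutes with $U_\beta$, and $\tr(e)=\dim S$ is nonzero in $\FF$ by Lemma \ref{Lem strings}(ii). Put
\begin{equation*}
R\eqdef\bigotimes_{j=1}^{f-2}L(\lambda_j)^{[j]},\qquad N\eqdef\Hom\big(L(\mu)\otimes R,L(\nu)\otimes R\big),
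\end{equation*}
with $R=\FF$ if $f=2$, and consider the $U_\beta$-equivariant map
\begin{equation*}
\pi:M=N\otimes\End(L(\lambda_{f-1}))^{[f-1]}\to N,\qquad x\otimes y\mapsto\tr(ey)\,x.
\end{equation*}
By Proposition \ref{Prop tensor}(i) we have $\pi(\phi_0(E_\beta))=\tr(e)\,\psi(E_\beta)\otimes\id_R$. This vector has weight $\beta$, and it is nonzero because $\psi\neq0$ and the conjugates of $E_\beta$ span $\fg$.

On the other hand, the degrees of $L(\mu)\otimes R$ and $L(\nu)\otimes R$ have absolute value at most $(2p-2)(1+p+\cdots+p^{f-2})=2p^{f-1}-2$. Since $\beta$ is conjugate to $\alpha_{13}$ under the Weyl group, every weight $\kappa$ of $N$ satisfies
\begin{equation*}
\ang{\kappa,\beta^\vee}\geq4-4p^{f-1}>2-2(p-1)p^{f-1}.
\end{equation*}
This contradicts Proposition \ref{Prop key}. Hence $a_{f-1}=b_{f-1}=p-1$.

\vspace{1em}
\noindent\textbf{Case 2.} $f=1$.

Here $\phi_0=\psi$. Call a simple root $\beta$ \emph{active} if $\psi(E_\beta)$ is nonzero on $S_\beta(\mu)$. We claim that both simple roots are active if $\alpha\neq0$, and that at least one is active if $\alpha=0$.

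Indeed, suppose that $\beta$ is not active and let $\gamma$ be the other simple root. The space of $A\in\fg$ such that $\psi(A)$ kills $S_\beta(\mu)$ contains $E_\beta$. It is stable under brackets with $E_{-\beta}$ and $E_\gamma$, by Lemma \ref{Lem strings}(ii) and the identity $\psi([B,A])=B\psi(A)-\psi(A)B$. So it contains
\begin{equation*}
[E_\beta,E_{-\beta}],\qquad E_{\alpha_{13}}=\pm[E_\gamma,E_\beta],\qquad E_\gamma=\pm[E_{-\beta},E_{\alpha_{13}}].
\end{equation*}
As $v_\mu\in S_\beta(\mu)$, this contradicts Proposition \ref{Prop tensor}(ii) if $\alpha\in\Phi^+$. If $\alpha=0$ and neither simple root is active, we get the same contradiction, because the two elements $[E_\beta,E_{-\beta}]$ span the zero weight space of $\fg$. This proves the claim.

Now let $\beta$ be active, and let $m_\beta\in\{0,1\}$ be the coefficient of $\beta$ in $\alpha$. Put
\begin{equation*}
N\eqdef\Hom\big(S_\beta(\mu),L(\nu)_{\mu+\ZZ\beta}\big),
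\end{equation*}
and let $\pi:M\to N$ be the $TU_\beta$-equivariant map given by restriction and projection. The map $\psi(E_\beta)$ has weight $\beta$, so it sends $S_\beta(\mu)$ into $L(\nu)_{\mu+\ZZ\beta}$, and hence $\pi(\psi(E_\beta))\neq0$. By Lemma \ref{Lem strings}(i), applied to both $L(\mu)$ and $L(\nu)$, every weight $\kappa$ of $N$ satisfies $\ang{\kappa,\beta^\vee}\geq-2\ang{\mu,\beta^\vee}-2m_\beta$. Proposition \ref{Prop key} now gives
\begin{equation}\label{Eq f=1}
\ang{\mu,\beta^\vee}\geq p-2-m_\beta.
\end{equation}
If $\alpha=0$, this is condition (v) of Definition \ref{Def exceptional}. If $\alpha=\alpha_{13}$ (resp.\ $\alpha_{12}$, $\alpha_{23}$), then \eqref{Eq f=1} holds for both simple roots, and $\nu|_{\SL_3}$ equals $(a_0+1,b_0+1)$ (resp.\ $(a_0+2,b_0-1)$, $(a_0-1,b_0+2)$). Since $\nu\in X_1(T)$, we obtain condition (ii) (resp.\ (iii), (iv)).
\end{proof}

It remains to compare our list with that of \cite[Def.~6.2, Def.~6.3]{Wan26}. A pair $(\lambda,\lambda')$ of elements of $X_1(T)^f$ is called \emph{bad} there if $\lambda'=\lambda+\alpha^{(j_0)}$ with $\alpha$ and $j_0$ as in the following table, where $(*)$ is the condition that $a_j+b_j\geq p-1$ for all $j\neq j_0$.

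\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
$\alpha$ & $f=1$ & $f\geq2$\\
\hline
$\alpha_{13}$ & $a_0,b_0\in\{p-3,p-2\}$ & $a_{j_0-1}=b_{j_0-1}=p-1$\\
\hline
$\alpha_{12}$ & $a_0=p-3$, $b_0\geq1$ & $a_{j_0-1}=p-1$, or [$(a_{j_0},b_{j_0})=(p-3,1)$ and $(*)$]\\
\hline
$\alpha_{23}$ & $b_0=p-3$, $a_0\geq1$ & $b_{j_0-1}=p-1$, or [$(a_{j_0},b_{j_0})=(1,p-3)$ and $(*)$]\\
\hline
$0$ & $\max\{a_0,b_0\}\geq p-2$ & $p-1\in\{a_j,b_j\}$ for some $j$\\
 & or $a_0+b_0=p-2$ & \\
\hline
\end{tabular}
\end{center}

\begin{corollary}[{\cite[Thm.~6.4]{Wan26}}]\label{Cor Wang}
If the Serre weights $\sigma$ and $\tau$ do not come from a bad pair, then $\Ext^1_{K/Z_1}(\tau,\sigma)\cong\Ext^1_{\Gamma}(\tau,\sigma)$.
\end{corollary}

\begin{proof}
Condition (i) of Definition \ref{Def exceptional} implies each entry in the column $f\geq2$, and conditions (ii)--(v) imply the respective entries in the column $f=1$. So every exceptional pair is bad, and Theorem \ref{Thm main} applies.
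\end{proof}

\begin{remark}
The parameter $\lambda$ of a Serre weight is not unique. As in the proof of \cite[Thm.~6.4]{Wan26}, the hypothesis of Corollary \ref{Cor Wang} concerns the Serre weights themselves, and not one choice of parameters. This reading is forced. Indeed, if $\sigma=\tau$ is the Steinberg representation of $\Gamma$, then it is projective, and inflation--restriction gives
\begin{equation*}
\Ext^1_\Gamma(\sigma,\sigma)=0,\qquad\Ext^1_{K/Z_1}(\sigma,\sigma)\cong\bigoplus_{j\in\cJ}\Hom_\Gamma\big(\fg^{[j]},\End(\sigma)\big)\neq0,
\end{equation*}
whichever parameters are chosen for $\sigma$ and $\tau$. We do not claim that the isomorphism fails for every exceptional pair.
\end{remark}

\end{document}
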